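\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Nuclear dimension and invariant zero dimensional subsets]{Nuclear dimension of crossed products via invariant zero dimensional subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hirshberg and Wu that any homeomorphism of a finite dimensional locally compact metrizable space $X$ gives rise to a crossed product of finite nuclear dimension. The proof cuts $X$ into invariant zero dimensional subsets, on which only clopen partitions are needed. It also lowers their quadratic bound to $4\dim(X)+3$.
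\end{abstract}

\maketitle

Winter and Zacharias \cite{WZ} defined the nuclear dimension of a $C^*$-algebra in such a way that for $C_0(X)$, with $X$ second countable, it is the covering dimension of $X$. A basic test of this invariant is whether it stays finite when one adjoins a homeomorphism of $X$. For compact metrizable $X$ of finite dimension, this was proved for minimal homeomorphisms by Toms and Winter \cite{TW}, again by means of Rokhlin dimension in \cite{HWZ}, and for all aperiodic homeomorphisms by Szab\'o \cite{Sz}. Hirshberg and Wu \cite[Theorem 5.1]{HW} then removed every hypothesis on the dynamics: for $X$ locally compact and metrizable of dimension $d$, and any automorphism $\alpha$ of $C_0(X)$, they proved that
\[
 \dimnuc(C_0(X)\rtimes_\alpha\Z)\leq 2d^2+6d+4 .
\]
Their argument has three substantial parts. The points with short orbits are treated with Winter's theorem on subhomogeneous algebras \cite{Wsub}, or with a dimension estimate for $C_0(Y)$-algebras. The remaining points are treated with a marker lemma, which Szab\'o proves in an appendix by putting boundaries in general position, following Lindenstrauss \cite{Li} and Gutman \cite{Gu}. The two approximations are then joined using a quasicentral approximate unit. Finiteness also follows from later and more general theorems of the same authors, on flows \cite{HWflows} and on virtually nilpotent groups \cite{HWltc}, which rest on the construction of long thin covers.

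The purpose of this paper is to give a proof which needs none of these tools. Under the same hypotheses, Theorem \ref{thm:main} states that
\[
 \dimnuc(C_0(X)\rtimes_\alpha\Z)\leq 4d+3 ,
\]
which is smaller than the bound above for every $d\geq0$. Corollary \ref{cor:nonmetrizable} extends this to spaces which are not metrizable. We use only textbook dimension theory, the elementary permanence properties of nuclear dimension, and the lifting of order zero maps on finite dimensional algebras.

Let us describe the idea, assuming that $X$ is separable. A homeomorphism may have very few invariant subsets which are open or closed, but it has many invariant subsets. In fact, the usual proof that $X$ is a union of $d+1$ zero dimensional subsets produces invariant ones, provided one starts from an invariant base. We split each of them into its points with short orbits and its points with long orbits. For each of the resulting $2(d+1)$ sets $Z$, two colors suffice to approximate a given finite set in $C_b(Z)\rtimes\Z$. If the orbits are short, this algebra is a limit of direct sums of matrix algebras over $C(\T)$. If they are long, a greedy construction gives a partition of $Z$ into tall clopen towers.

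It remains to put the pieces together. They are in general neither open nor closed, and may all be dense. However, since they are invariant, there are almost invariant partitions of unity supported in arbitrarily small neighborhoods of them. Multiplication by such a partition of unity carries the approximations back to $X$, and the numbers of colors add up. This one step, Proposition \ref{prop:gluing}, takes care of both the dimension of $X$ and the interaction between short and long orbits.

Several ingredients are borrowed. The separation of short from long orbits, at a threshold depending on the tolerance, is the idea of \cite{HW}, and partitions of unity are averaged there as well. Lemma \ref{lem:decomposition} is Urysohn's decomposition theorem with its usual proof; for a different dynamical version of that theorem, see \cite{AFV}. Lemma \ref{lem:marker} is Krieger's marker lemma \cite{Kr} without compactness, and Lemma \ref{lem:towers} is Putnam's orbit breaking construction \cite{Pu}. Cutting an orbit in two ways with slowly varying functions is a familiar device; see \cite[Theorem 8.5]{WZ} and \cite[Theorem 4.1]{HWZ}. Transferring nuclear dimension along order zero maps into a sequence algebra is standard in the theory of Rokhlin dimension \cite{SWZ}, and is formalized by the order zero dimension of Gardella and Lupini \cite{GL}. What we have not found in the literature is the construction of such maps from an arbitrary finite cover by invariant sets, and the resulting reduction to dimension zero.

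Section \ref{sec:prelim} lists the facts we quote. Section \ref{sec:gluing} contains the decomposition of the space and the gluing argument. Zero dimensional systems with short and with long orbits are treated in Sections \ref{sec:short} and \ref{sec:long}, respectively, and the theorem is deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a homeomorphism of a metrizable space $X$. A subset $Z\subseteq X$ is \emph{invariant} if $T(Z)=Z$; no topological condition is implied. We write $\alpha(f)=f\circ T^{-1}$ for functions on any invariant set, and $u$ for the canonical unitary of a crossed product, so that $ufu^*=\alpha(f)$. We set
\[
 A_Z=C_b(Z)\rtimes_\alpha\Z ,
\]
where $C_b(Z)$ is the algebra of bounded continuous functions on the subspace $Z$. Restriction of functions induces a homomorphism $\rho_Z\colon A_X\to A_Z$. Recall that taking crossed products by $\Z$ preserves equivariant inclusions and short exact sequences.

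We abbreviate ``completely positive contractive'' to c.p.c. Such a map has \emph{order zero} if it preserves orthogonality of positive elements. Let $F$ be a finite subset of a $C^*$-algebra $A$. An \emph{$n$-colored approximation for $(F,\eps)$ in $A$} consists of finite dimensional $C^*$-algebras $D_1,\dots,D_n$, c.p.c.\ maps $\psi_j\colon A\to D_j$ and c.p.c.\ order zero maps $\varphi_j\colon D_j\to A$ such that
\[
 \Big\|a-\sum_{j=1}^n\varphi_j(\psi_j(a))\Big\|<\eps\qquad(a\in F).
\]
By definition, $\dimnuc(A)\leq n-1$ if these exist for all $F$ and $\eps>0$. Since $\sum_j\varphi_j\circ\psi_j$ is linear and has norm at most $n$, it is enough to consider finite subsets of a set with dense linear span. We use the following standard facts.

\begin{itemize}
\item[(N1)] Nuclear dimension does not increase on passing to ideals, matrix algebras, finite direct sums or closures of directed unions. If $X$ is locally compact, Hausdorff and second countable, then $\dimnuc(C_0(X))=\dim(X)$. See \cite[Section 2]{WZ}.
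\item[(N2)] A c.p.c.\ order zero map from a finite dimensional $C^*$-algebra to a quotient $B/J$ lifts to a c.p.c.\ order zero map into $B$. See \cite[Proposition 1.2.4]{Wcov}.
\end{itemize}

From dimension theory we need the following; see \cite[Chapters 1 and 4]{En}. As usual, $\dim(\emptyset)=-1$.

\begin{itemize}
\item[(D1)] For $d\geq0$, a separable metrizable space has dimension at most $d$ if and only if it has a countable base of open sets whose boundaries have dimension at most $d-1$.
\item[(D2)] A separable metrizable space which is a countable union of closed subsets of dimension at most $d$ has dimension at most $d$.
\item[(D3)] If $Y$ is a subspace of a metrizable space $X$, then $\dim(Y)\leq\dim(X)$.
\end{itemize}

In this paper, a \emph{zero dimensional} space is a separable metrizable space with a base of clopen sets.

\begin{lem}\label{lem:clopen}
Let $Z$ be zero dimensional. Every open cover of $Z$ is refined by a countable partition into clopen sets, and the continuous functions with finite range are dense in $C_b(Z)$.
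\end{lem}

\begin{proof}
Refine the cover by a sequence of clopen sets, and remove from each of them its predecessors. Given $f\in C_b(Z)$, apply this to the preimages of finitely many small open discs covering $f(Z)$, and replace $f$ on each set of the partition by the center of a corresponding disc.
\end{proof}

\section{Decompositions into invariant subsets}\label{sec:gluing}

Throughout this section, $T$ is a homeomorphism of a metrizable space $X$.

\begin{lem}\label{lem:decomposition}
If $X$ is separable and $\dim(X)\leq d<\infty$, then $X$ is a union of $d+1$ invariant zero dimensional subsets.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=-1$ being vacuous. Take a countable base $\mathcal V$ as in (D1), and enlarge it by adding all translates $T^kV$ of its members. The set $X'=\bigcup_{V\in\mathcal V}\partial V$ is invariant, and $\dim(X')\leq d-1$ by (D2). So $X'$ is a union of $d$ invariant zero dimensional subsets. The invariant set $X\smallsetminus X'$ is zero dimensional, because the members of $\mathcal V$ meet it in relatively clopen sets.
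\end{proof}

\begin{lem}\label{lem:partition}
Let $Z_1,\dots,Z_r$ be invariant sets which cover $X$, let $U_i\supseteq Z_i$ be open, and let $n\geq1$. There are continuous functions $h_1,\dots,h_r\colon X\to[0,1]$ with sum $1$ such that $\supp(h_i)\subseteq U_i$ and $\|\alpha(h_i)-h_i\|\leq 1/n$.
\end{lem}

\begin{proof}
The open set $\bigcap_{k=0}^{n-1}T^{-k}U_i$ contains $Z_i$, so these $r$ sets cover $X$. Choose a partition of unity $(p_i)$ whose closed supports lie in them, and put $h_i=\frac1n\sum_{k=0}^{n-1}\alpha^k(p_i)$. Each $\alpha^k(p_i)$ in this sum is supported in $U_i$, and $\alpha(h_i)-h_i=\frac1n(\alpha^n(p_i)-p_i)$.
\end{proof}

We now show that approximations over invariant subsets can be added.

\begin{prop}\label{prop:gluing}
Let $Z_1,\dots,Z_r$ be nonempty invariant sets which cover $X$, let $F\subset A_X$ be finite, and let $\eps>0$. Suppose that for each $i$ there is an $n_i$-colored approximation for $(\rho_{Z_i}(F),\eps)$ in $A_{Z_i}$. Then there is an $(n_1+\dots+n_r)$-colored approximation for $(F,r\eps)$ in $A_X$.
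\end{prop}

\begin{proof}
Write $A=A_X$ and $B=\ell^\infty(X)\rtimes_\alpha\Z\supseteq A$. Let $\Lambda$ be the set of tuples $\lambda=(U_1,\dots,U_r,n)$ as in Lemma \ref{lem:partition}, directed by shrinking the $U_i$ and increasing $n$. For each $\lambda$, choose functions $h_{1,\lambda},\dots,h_{r,\lambda}$ as in that lemma. Let $B_\Lambda$ be the quotient of $\ell^\infty(\Lambda,B)$ by the ideal of nets which tend to $0$; its norm is $\limsup_\lambda\|b_\lambda\|$. It contains the analogous algebra $A_\Lambda$, and it contains $B$ as the constant nets. The nets $(h_{i,\lambda})_\lambda$ define positive contractions $h_i\in A_\Lambda$ with sum $1$. They commute with $\ell^\infty(X)$ and with $u$, hence with $B$.

We claim that for each $i$ there is a c.p.c.\ order zero map $\theta_i\colon A_{Z_i}\to A_\Lambda$ such that
\begin{equation}\label{eq:theta}
 \theta_i(\rho_{Z_i}(a))=h_ia\qquad(a\in A).
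\end{equation}
Fix $i$. The bounded functions on $X$ which are continuous on some open neighborhood of $Z_i$ form an $\alpha$-invariant $*$-algebra containing $C_b(X)$. Let $E\subseteq\ell^\infty(X)$ be its closure. It has the following properties.
\begin{enumerate}
\item[(a)] The restriction map $E\to C_b(Z_i)$ is surjective.
\item[(b)] For $f\in E$ we have $h_if\in A_\Lambda$ and $\|h_if\|\leq\|f|_{Z_i}\|$.
\end{enumerate}

For (a), let $f\in C_b(Z_i)$, and cover its range by finitely many open discs $\Delta_j$ of radius $\eta$ with centers $c_j$. Choose open sets $V_j\subseteq X$ with $V_j\cap Z_i=f^{-1}(\Delta_j)$, and a partition of unity $(p_j)$ on the space $\bigcup_jV_j$ subordinate to $(V_j)$. The function $\sum_jc_jp_j$, extended by zero, belongs to $E$ and is within $\eta$ of $f$ on $Z_i$. So the restriction homomorphism has dense range, and is therefore onto.

For (b), we may assume that $f$ is continuous on an open set $U\supseteq Z_i$. Given $\eta>0$, shrink $U$ so that $|f|<\|f|_{Z_i}\|+\eta$ on $U$. For all sufficiently large $\lambda$ we have $\supp(h_{i,\lambda})\subseteq U$. Then $h_{i,\lambda}f$ is continuous on all of $X$, and has norm at most $\|f|_{Z_i}\|+\eta$. This proves (b).

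Since $h_i$ commutes with $B$, the map $b\mapsto h_ib$ is c.p.c.\ and of order zero on $E\rtimes_\alpha\Z$. By (b), it takes values in $A_\Lambda$ and vanishes on $I\rtimes_\alpha\Z$, where $I=\{f\in E\mid f|_{Z_i}=0\}$. By (a), the quotient of $E\rtimes_\alpha\Z$ by this ideal is $A_{Z_i}$. We thus obtain a c.p.c.\ map $\theta_i$ satisfying \eqref{eq:theta}. It has order zero, because orthogonal positive elements $x,y$ of a quotient have orthogonal positive lifts, namely the positive and negative parts of a self-adjoint lift of $x-y$. The claim follows.

Let $(D_{ij},\psi_{ij},\varphi_{ij})_{j=1}^{n_i}$ be the given approximation in $A_{Z_i}$. By \eqref{eq:theta} we have $a=\sum_i\theta_i(\rho_{Z_i}(a))$, so that
\[
 \Big\|a-\sum_{i,j}(\theta_i\circ\varphi_{ij})\big(\psi_{ij}(\rho_{Z_i}(a))\big)\Big\|<r\eps\qquad(a\in F).
\]
By (N2), each $\theta_i\circ\varphi_{ij}\colon D_{ij}\to A_\Lambda$ lifts to a net of c.p.c.\ order zero maps $\varphi_{ij,\lambda}\colon D_{ij}\to A$. For large $\lambda$, the inequality above holds with $\varphi_{ij,\lambda}$ in place of $\theta_i\circ\varphi_{ij}$. Then $(D_{ij},\psi_{ij}\circ\rho_{Z_i},\varphi_{ij,\lambda})_{i,j}$ is the required approximation.
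\end{proof}

\section{Zero dimensional systems with short orbits}\label{sec:short}

If the orbits have bounded length, we can reduce to permutations of finite sets.

\begin{prop}\label{prop:short}
Let $T$ be a homeomorphism of a zero dimensional space $Z$ with $T^p=\id$ for some $p\geq1$. Then $\dimnuc(A_Z)\leq1$.
\end{prop}

\begin{proof}
Finitely many continuous functions with finite range have only finitely many translates, so they lie in a finite dimensional invariant subalgebra of $C_b(Z)$. By Lemma \ref{lem:clopen}, $A_Z$ is therefore the closure of a directed union of subalgebras $C(S)\rtimes\Z$, where $S$ is a finite set with a permutation. Such an algebra is the direct sum, over the orbits $O\subseteq S$, of the algebras $C(O)\rtimes\Z\cong M_{|O|}(C(\T))$. Now apply (N1).
\end{proof}

\section{Towers for zero dimensional systems with long orbits}\label{sec:long}

In this section, $T$ is a homeomorphism of a zero dimensional space $Z$. For $W\subseteq Z$ and $n\geq0$, we write $W^{[n]}=\bigcup_{|k|\leq n}T^kW$.

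\begin{lem}\label{lem:marker}
If every orbit has more than $N$ points, then there is a clopen set $W\subseteq Z$ such that $W^{[N]}=Z$ and $W\cap T^kW=\emptyset$ for $1\leq k\leq N$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:clopen}, there is a partition of $Z$ into clopen sets $V_1,V_2,\dots$ with $V_j\cap T^kV_j=\emptyset$ for $1\leq k\leq N$. Define clopen sets recursively by
\[
 P_j=V_j\smallsetminus\bigcup_{i<j}P_i^{[N]},
\]
and let $W=\bigcup_jP_j$. This set is open, and so is its complement $\bigcup_j(V_j\smallsetminus P_j)$. By construction, $V_j\subseteq W^{[N]}$ for all $j$. If $1\leq k\leq N$, then $P_i\cap T^kP_j=\emptyset$: for $i=j$ by the choice of $V_j$, and for $i\neq j$ by the definition of the set with the larger index.
\end{proof}

Call a $C^*$-algebra \emph{locally finite dimensional} if each of its finite subsets lies arbitrarily close to a finite dimensional subalgebra.

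\begin{lem}\label{lem:towers}
Let $W\subseteq Z$ be clopen, with $W^{[N]}=Z$ for some $N$. There is a locally finite dimensional subalgebra $B\subseteq A_Z$ which contains $fu^k$ whenever $f\in C_b(Z)$ vanishes on $W^{[|k|]}$.
\end{lem}

\begin{proof}
Every orbit visits $W$ at least once in any $2N+1$ consecutive steps. Let $W_s$ be the clopen set of points of $W$ whose first return time to $W$ is $s$. The levels $T^iW_s$, for $0\leq i<s\leq 2N+1$, then partition $Z$. Extending functions by zero, define
\[
 \bigoplus_{s=1}^{2N+1}M_s\otimes C_b(W_s)\to A_Z,\qquad e_{ij}\otimes f\mapsto u^ifu^{-j}\quad(0\leq i,j<s).
\]
This is a $*$-homomorphism, because $fu^{-j}u^{i'}f'=u^{-j}\alpha^j(f)\alpha^{i'}(f')u^{i'}$ and distinct levels are disjoint. Its image $B$ is locally finite dimensional by Lemma \ref{lem:clopen}.

The levels $T^iW_s$ with $i\leq|k|$ or $i\geq s-|k|$ lie in $W^{[|k|]}$. A function which vanishes there is thus a finite sum of functions $\alpha^i(f')$, with $f'\in C_b(W_s)$ and $|k|<i<s-|k|$. For each of these, $\alpha^i(f')u^k=u^if'u^{-(i-k)}\in B$.
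\end{proof}

\begin{prop}\label{prop:long}
Let $1\leq m\leq n$ be integers, and suppose that every orbit in $Z$ has more than $6n$ points. Let $F\subset A_Z$ be a finite set of elements $fu^k$ with $\|f\|\leq1$ and $|k|\leq m$. Then there is a $2$-colored approximation for $(F,4m/n)$ in $A_Z$.
\end{prop}

\begin{proof}
Take $W$ from Lemma \ref{lem:marker} with $N=6n$, and $B$ from Lemma \ref{lem:towers}. The function $\delta(x)=\min\{|j|\mid T^jx\in W\}$ is locally constant and satisfies $|\delta(Tx)-\delta(x)|\leq1$. We have $\delta\leq n$ on $W^{[n]}$. Since distinct visits to $W$ are more than $6n$ steps apart, we have $\delta\geq2n$ on $T^{3n}W^{[n]}=\bigcup_{j=2n}^{4n}T^jW$. Put
\[
 t=\min\{1,\max\{0,\delta/n-1\}\},\qquad g_1=\sin(\pi t/2),\qquad g_2=\cos(\pi t/2).
\]
Then $g_1^2+g_2^2=1$, and $\|\alpha^k(g_l)-g_l\|\leq\pi m/(2n)$ for $|k|\leq m$ and $l=1,2$. For $a=fu^k\in F$ we have $g_lag_l=g_lf\alpha^k(g_l)u^k$, and hence
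\begin{equation}\label{eq:cut}
 \|a-g_1ag_1-g_2ag_2\|\leq\pi m/n .
\end{equation}
Moreover, $g_1$ vanishes on $W^{[n]}$ and $g_2$ vanishes on $T^{3n}W^{[n]}$. Therefore $g_1ag_1\in B$ and $g_2ag_2\in u^{3n}Bu^{-3n}$.

Both of these algebras are locally finite dimensional. So, given $\eta>0$, there are finite dimensional subalgebras $D_1,D_2\subseteq A_Z$ such that $g_lag_l$ is within $\eta$ of $D_l$ for all $a\in F$. By Arveson's extension theorem, the identity map of $D_l$ extends to a c.p.c.\ map $Q_l\colon A_Z\to D_l$, and this map moves $g_lag_l$ by at most $2\eta$. Let $\psi_l(a)=Q_l(g_lag_l)$, and let $\varphi_l\colon D_l\to A_Z$ be the inclusion. By \eqref{eq:cut}, the error of this approximation on $F$ is at most $\pi m/n+4\eta$, which is less than $4m/n$ for small $\eta$.
\end{proof}

\section{The main result}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be a nonempty locally compact metrizable space, and let $\alpha$ be the automorphism of $C_0(X)$ induced by a homeomorphism $T$. Then
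\[
 \dimnuc(C_0(X)\rtimes_\alpha\Z)\leq4\dim(X)+3 .
\]
In particular, $\dimnuc(C_0(X)\rtimes_\alpha\Z)\leq2\dim(X)^2+6\dim(X)+4$.
\end{thm}

\begin{proof}
We may assume that $d=\dim(X)$ is finite. Suppose first that $X$ is separable. Since $C_0(X)\rtimes_\alpha\Z$ is an ideal in $A_X$, it suffices by (N1) to prove that $\dimnuc(A_X)\leq4d+3$. Let $\eps>0$ and $m\geq1$, and let $F\subset A_X$ be a finite set of elements $fu^k$ with $\|f\|\leq1$ and $|k|\leq m$. Choose $n\geq m$ with $4m/n\leq\eps$, and let $Y$ be the set of points whose orbit has at most $6n$ elements.

By Lemma \ref{lem:decomposition}, we can write $X=X_0\cup\dots\cup X_d$, with each $X_i$ invariant and zero dimensional. The $2(d+1)$ sets
\[
 X_i\cap Y,\qquad X_i\smallsetminus Y\qquad(i=0,\dots,d)
\]
are also invariant and zero dimensional, and they cover $X$. Discard those which are empty. For each remaining set $Z$, there is a $2$-colored approximation for $(\rho_Z(F),\eps)$ in $A_Z$. If $Z=X_i\cap Y$, this follows from Proposition \ref{prop:short} with $p=(6n)!$. If $Z=X_i\smallsetminus Y$, it follows from Proposition \ref{prop:long}. Proposition \ref{prop:gluing} now gives an approximation for $(F,2(d+1)\eps)$ in $A_X$ with at most $4(d+1)$ colors. Thus $\dimnuc(A_X)\leq4d+3$.

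In general, each compact subset of $X$ lies in a relatively compact open set $V$, and hence in the separable invariant open set $\bigcup_{k\in\Z}T^kV$. So $C_0(X)\rtimes_\alpha\Z$ is the closure of the directed union of the algebras $C_0(U)\rtimes_\alpha\Z$, where $U$ runs over the separable invariant open sets. By (D3) we have $\dim(U)\leq d$, and the result follows from the separable case and (N1).
\end{proof}

As in \cite{HW}, metrizability can be dropped if the dimension of $X$ is measured by $\dimnuc(C_0(X))$.

\begin{cor}\label{cor:nonmetrizable}
For any locally compact Hausdorff space $X$ and any automorphism $\alpha$ of $C_0(X)$,
\[
 \dimnuc(C_0(X)\rtimes_\alpha\Z)\leq4\dimnuc(C_0(X))+3 .
\]
\end{cor}

\begin{proof}
Suppose that $d=\dimnuc(C_0(X))$ is finite. By \cite[Proposition 2.6]{WZ}, each countable subset of $C_0(X)$ lies in a separable subalgebra of nuclear dimension at most $d$. Starting from any countable subset, we can therefore choose such subalgebras $C_1,C_2,\dots$, the first containing that subset, with $C_{j+1}\supseteq C_j\cup\alpha(C_j)\cup\alpha^{-1}(C_j)$. The closure $C$ of their union is separable and invariant, and $\dimnuc(C)\leq d$. By (N1), its spectrum is a locally compact metrizable space of dimension at most $d$, so $\dimnuc(C\rtimes_\alpha\Z)\leq4d+3$ by Theorem \ref{thm:main}. The algebras $C\rtimes_\alpha\Z$, for all separable invariant $C$ with $\dimnuc(C)\leq d$, thus form a directed family with dense union in $C_0(X)\rtimes_\alpha\Z$, and (N1) applies.
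\end{proof}

\begin{rmk}
If $T$ has no periodic points, then $Y$ is empty in the proof of Theorem \ref{thm:main}, and the bound becomes $2\dim(X)+1$.
\end{rmk}

\begin{rmk}
Section \ref{sec:gluing} applies equally to an action of any countable amenable group $G$, with a F{\o}lner set in place of the interval in Lemma \ref{lem:partition}. Hence, if $X$ is separable and metrizable of dimension $d$, there are $G$-invariant zero dimensional subsets $X_0,\dots,X_d$ covering $X$ such that
\[
 \dimnuc(C_b(X)\rtimes G)+1\leq\sum_{i=0}^d\big(\dimnuc(C_b(X_i)\rtimes G)+1\big).
\]
By Lemma \ref{lem:clopen}, each $C_b(X_i)$ has totally disconnected spectrum. A uniform bound on nuclear dimension for actions of $G$ on totally disconnected compact spaces therefore gives a bound which is linear in $d$ for actions on $d$-dimensional spaces.
\end{rmk}

\end{document}
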